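\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{exam}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vtens}{\mathbin{\overline{\otimes}}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Tr}{\operatorname{Tr}}

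\begin{document}
\title{Entropy decay for 1-cocycles on discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Bakry--\'Emery's criterion $\Ga_2\ge\al\Ga$ for a 1-cocycle on a countable discrete group implies the complete modified log-Sobolev inequality on the group von Neumann algebra, with the optimal constant $2\al$. This strengthens the theorem of Junge and Zeng that such cocycles are subgaussian. The implication is false for general Markov semigroups. Our proof is variational, and its main new step compares two almost extremal densities inside a $2\times2$ matrix algebra. We also extend the $L_p$ Poincar\'e inequalities of Junge and Zeng, with constant $\sqrt{p/\al}$, to all symmetric quantum Markov semigroups satisfying the Bakry--\'Emery gradient estimate.
\end{abstract}
\maketitle

\section{Introduction}
Curvature bounds are among the most convenient sources of concentration of measure. For a diffusion semigroup, the $\Ga_2$-criterion of Bakry and \'Emery \cite{BE} gives the log-Sobolev inequality. That inequality in turn gives exponential decay of entropy and $L_p$ Poincar\'e inequalities with constant $C\sqrt p$ \cite{AS}. The first implication rests on the chain rule, which fails for jump processes and on noncommutative algebras. In this paper we show that, for semigroups generated by 1-cocycles, the criterion nevertheless implies decay of entropy at exactly the same rate as for diffusions.

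Let $(\M,\tau)$ be a von Neumann algebra with a normal faithful tracial state. A \emph{standard semigroup} $T_t=e^{-tA}$ on $\M$ is a weak$^*$ continuous semigroup of normal unital completely positive maps which are symmetric on $L_2(\M)$. We write $\Dom(A)$ for the domain of $A$ in $L_2(\M)$ and $E$ for the conditional expectation onto the fixed point algebra. If $f$ and $f^*f$ lie in $\M\cap\Dom(A)$, the gradient form is
\[
\Ga(f)=\tfrac12\big[A(f^*)f+f^*A(f)-A(f^*f)\big].
\]

Now let $G$ be a countable discrete group with a conditionally negative length (cn-length) function $\psi$. Equivalently, $\psi(g)=\|b_\psi(g)\|^2$ for a 1-cocycle $b_\psi$. Then $T_t\la_g=e^{-t\psi(g)}\la_g$ defines a standard semigroup on the group von Neumann algebra $LG$. In terms of the Gromov form
\[
K(g,h)=\tfrac12\big(\psi(g)+\psi(h)-\psi(g^{-1}h)\big),
\]
the gradient form and its iterate at $f=\sum a_g\la_g\in\C G$ are
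\[
\Ga(f)=\sum_{g,h}\bar a_ga_hK(g,h)\la_{g^{-1}h},\qquad
\Ga_2(f)=\sum_{g,h}\bar a_ga_hK(g,h)^2\la_{g^{-1}h}.
\]
Products and exponentials of kernels will always be taken entrywise.

\begin{defn}\label{def}
We say that $\psi$ satisfies the \emph{$\Ga_2$-criterion} with constant $\al>0$ if the kernel $K^2-\al K$ is positive semidefinite.
\end{defn}

This is the algebraic form of the criterion, which is the one checked in the examples of \cite{JZ2}. It says that $\Ga_2(f)\ge\al\Ga(f)$ for all matrices $f$ over $\C G$. Junge and Zeng \cite[Theorem 1.2 and Corollary 1.3]{JZ2} proved that the criterion makes $b_\psi$ \emph{subgaussian}: for $2\le p<\infty$,
\begin{equation}\label{JZ}
\|f-Ef\|_p\le C\sqrt{p/\al}\,\max\{\|\Ga(f)^{1/2}\|_p,\|\Ga(f^*)^{1/2}\|_p\}.
\end{equation}

We draw a stronger conclusion. We allow coefficients in an arbitrary tracial von Neumann algebra $\N$, and keep the notation $T_t$, $A$, $E$ for the amplified maps on $\N\vtens LG$. For a positive element $\rho$ and $1<q\le2$, put
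\[
D_q(\rho)=\frac{\tau(\rho^q)-\tau((E\rho)^q)}{q-1},\qquad
D_1(\rho)=\tau(\rho\log\rho)-\tau(E\rho\log E\rho).
\]
Thus $D_1(\rho)=\lim_{q\to1}D_q(\rho)$ is the entropy of $\rho$ relative to $E\rho$.

\begin{theorem}\label{main}
Suppose $\psi$ satisfies the $\Ga_2$-criterion with constant $\al$. Then for every $\N$, every positive $\rho\in\N\vtens LG$ and all $1\le q\le2$,
\begin{equation}\label{decay}
D_q(T_t\rho)\le e^{-2\al t}D_q(\rho),\qquad t\ge0.
\end{equation}
In particular, the complete modified log-Sobolev inequality
\begin{equation}\label{mlsi}
2\al\,D_1(\rho)\le\tau\big(A(\rho)\log\rho\big)
\end{equation}
holds for positive invertible $\rho\in\Dom(A)$. The constant $2\al$ is optimal.
\end{theorem}

The proof needs curvature information at a single time only.

\begin{theorem}\label{onetime}
Let $t>0$ and $0<\vt<1$, and suppose that the kernel $K(\vt e^{2tK}-1)$ is positive semidefinite. Then $D_q(T_t\rho)\le\vt D_q(\rho)$ for every $\N$, every positive $\rho\in\N\vtens LG$ and all $1\le q\le2$.
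\end{theorem}

This hypothesis is the kernel form of the estimate $\Ga(T_tf)\le\vt T_t\Ga(f)$. The $\Ga_2$-criterion implies it with $\vt=e^{-2\al t}$, and it also holds in cases where the criterion fails (Example \ref{circle}). It already suffices for subgaussian behavior.

\begin{cor}\label{subg}
Under the hypothesis of Theorem \ref{onetime}, for $f\in\N\otimes\C G$ and $2\le p<\infty$,
\[
\|f-Ef\|_p\le\frac{\sqrt{2pt}}{1-\sqrt\vt}\max\{\|\Ga(f)^{1/2}\|_p,\|\Ga(f^*)^{1/2}\|_p\}.
\]
\end{cor}

The corollary is deduced from the contraction of $D_q$ alone, and the choice $t=1/\al$ recovers \eqref{JZ}. One cannot go back from \eqref{JZ} to \eqref{decay}: Example \ref{strict} gives uniformly subgaussian cocycles whose entropy decays arbitrarily slowly. We also obtain the first transportation inequality of \cite[Corollary 1.4]{JZ2} with its optimal constant, and with $D_1(\rho)$ in place of the larger quantity $\tau(\rho\log\rho)$.

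\begin{cor}\label{tran}
Suppose $\psi$ satisfies the $\Ga_2$-criterion with constant $\al$. Let $\rho,x\in\N\vtens LG$, where $\rho\ge0$, $\tau(\rho)=1$, $x=x^*$ and $x,x^2\in\Dom(A)$. Then
\[
|\tau(x\rho)-\tau(xE\rho)|\le\|\Ga(x)\|_\infty^{1/2}\sqrt{2D_1(\rho)/\al}.
\]
\end{cor}

We now compare these results with earlier work. Gao, Junge, Xu and Zhang \cite{GJXZ} recently showed that the modified log-Sobolev inequality implies $L_p$ Poincar\'e inequalities with constant $C\sqrt p$; the commutative case is due to Adamczak, Polaczyk and Strzelecki \cite{APS}. Theorem \ref{main} supplies, for cocycles, the preceding implication from the $\Ga_2$-criterion. That implication is false in general. There are reversible chains on three points with $\Ga_2\ge\Ga$ and arbitrarily small modified log-Sobolev constant; see \cite{Mu} and \cite[Section 2]{MWZ}. For finite chains it holds with a loss logarithmic in the smallest transition probability \cite{SY}. On group von Neumann algebras, decay of entropy was known under growth conditions on $\psi$, with constants depending on the growth \cite{BGJ}. It was also known under intertwining conditions, which require curvature bounds on all vector fields and not only on gradients \cite{CM,WZ,MWZ}. These give the sharp rate in several examples, including the word length on free groups. To our knowledge Theorem \ref{main} is new even for random walks on finite abelian groups.

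The idea of bounding entropy contraction through the Euler--Lagrange equation of an extremal density comes from Caputo, M\"unch and Salez \cite{CMS}; see also \cite{CS} and, for quantum channels, \cite{AJW}. Those arguments use Lipschitz norms and need control of the nonlinear map $u\mapsto\log T_te^u$. We use an energy weighted by the extremal density itself. The Gaussian dilation of the cocycle produces a second extremal density, and the second variation in the direction joining the two yields the required nonlinear estimate (Lemma \ref{second}). This step uses matrix coefficients even when $G$ is abelian.

In contrast with \eqref{decay}, the inequality \eqref{JZ} does not depend on the group structure, and it holds with $C=1$. Put $c_p=\max\{p-1,2\}\le p$.

\begin{theorem}\label{general}
Let $T_t$ be a standard semigroup on $\M$, and let $\mathcal A\subset\M\cap\Dom(A)$ be a $*$-subalgebra invariant under $T_t$. Suppose that for some $\al>0$,
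\begin{equation}\label{GE}
\Ga(T_tf)\le e^{-2\al t}T_t\Ga(f),\qquad f\in\mathcal A,\ t\ge0.
\end{equation}
Then for $f\in\mathcal A$ and $2\le p<\infty$,
\[
\|f-Ef\|_p\le\sqrt{c_p/\al}\,\max\{\|\Ga(f)^{1/2}\|_p,\|\Ga(f^*)^{1/2}\|_p\}.
\]
\end{theorem}

Condition \eqref{GE} is the usual integrated form of $\Ga_2(f)\ge\al\Ga(f)$, and here no matrix coefficients are needed. For general semigroups the known constants were of order $p$ \cite{JZ1,JW,GJXZ}. Our proof adapts the argument of Huang and Tropp \cite{HT} for matrix-valued functions of a classical process. We do not determine the exact best constant in Theorem \ref{general}. Sums of Rademacher variables show that, as $p\to\infty$, ours is within a factor $\sqrt e$ of it.

Section 2 collects the tools. Theorems \ref{main} and \ref{onetime} are proved in Section 3, and the remaining results in Section 4. Section 5 contains examples, including those showing optimality.

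\section{Preliminaries}
\subsection{Noncommutative $L_p$ spaces and standard semigroups}
We refer to \cite{PX} for $L_p$ spaces and for the inequalities of H\"older and Clarkson. The maps $T_t$ and $E$ are contractions on every $L_p(\M)$ and bimodule maps over the fixed point algebra, and $T_t\to E$ strongly on $L_2(\M)$. We use four more standard facts.
\begin{enumerate}
\item[(F1)] If $S$ is unital completely positive, $a\ge0$ and $0<\theta\le1$, then $S(a^\theta)\le(Sa)^\theta$. This is the operator Jensen inequality.
\item[(F2)] For $1\le r,s<\infty$, the map $a\mapsto a^{r/s}$ is uniformly continuous from bounded subsets of $L_r(\M)_+$ into $L_s(\M)$, with a modulus independent of $\M$ \cite{Ri}.
\item[(F3)] For $1<p<\infty$, a standard semigroup is bounded analytic on $L_p(\M)$ \cite[Proposition 5.4]{JLX}. Hence $\|(1-T_\eps)T_t\|_{p\to p}\le C_p\eps/t$. Taking direct sums shows that $C_p$ can be chosen to depend only on $p$.
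\item[(F4)] If a path $x_s$ of self-adjoint elements is bounded in $\M$ and $C^1$ in $L_2(\M)$, and $F$ is a convex $C^1$ function, then $\frac{\mathrm d}{\mathrm ds}\tau(F(x_s))=\tau(F'(x_s)\dot x_s)$.
\end{enumerate}

For self-adjoint $x\in\M$ and $\eps>0$, define the positive elements
\begin{align*}
V_\eps(x)&=T_\eps(x^2)-(T_\eps x)^2,\\
\Delta_\eps(x)&=V_\eps(x)+(x-T_\eps x)^2=x^2-xT_\eps(x)-T_\eps(x)x+T_\eps(x^2).
\end{align*}
Neither changes when a self-adjoint fixed point is added to $x$. If $x,x^2\in\Dom(A)$, then $\Delta_\eps(x)/\eps\to2\Ga(x)$ in $L_2$ as $\eps\to0$.

The bilinear form $(F_1,F_2)\mapsto\tau(F_1(x)T_\eps F_2(x))$ on continuous functions is symmetric, and it is nonnegative when $F_1,F_2\ge0$. So there is a symmetric probability measure $\mu=\mu_{x,\eps}$ on the square of the spectrum of $x$ with
\begin{equation}\label{mu}
\tau\big(F_1(x)T_\eps F_2(x)\big)=\int F_1(r)F_2(s)\dd\mu(r,s).
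\end{equation}
Expanding the square gives, for real $F_2$,
\begin{equation}\label{mu2}
\tau\big(F_1(x)\Delta_\eps(F_2(x))\big)=\int F_1(r)\big(F_2(r)-F_2(s)\big)^2\dd\mu(r,s).
\end{equation}

\subsection{1-cocycles and the Gaussian dilation}
The cocycle $b_\psi$ takes values in a real Hilbert space $H$ carrying an orthogonal representation $U$ of $G$. It satisfies $b_\psi(gh)=b_\psi(g)+U_gb_\psi(h)$ and $K(g,h)=\langle b_\psi(g),b_\psi(h)\rangle$; see \cite{BO}. In particular $K$ is positive semidefinite. We need the following form of the dilation used in \cite{JZ2}. It dilates $T_\eps$ while commuting with the whole semigroup.

\begin{lemma}\label{dil}
Let $\M=\N\vtens LG$ and $\eps>0$. There are a tracial von Neumann algebra $\widetilde\N$ and trace preserving $*$-homomorphisms $\pi_0,\pi_1:\M\to\widetilde\N\vtens LG$ such that $T_s\pi_j=\pi_jT_s$ for all $s$, $E\pi_j=\pi_jE$, and
\[
\tau(\pi_0(x)\pi_1(y))=\tau(xT_\eps y),\qquad x,y\in\M.
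\]
\end{lemma}
\begin{proof}
Let $W:H\to L_2(\Omega)$ be the isonormal Gaussian process, and let $G$ act on $L_\infty(\Omega)$ by $W(\xi)\mapsto W(U_g\xi)$. Let $u_g$ be the canonical unitaries of $\mathcal R=L_\infty(\Omega)\rtimes G$. By the cocycle law, $u_g'=e^{i\sqrt{2\eps}\,W(b_\psi(g))}u_g$ is another representation of $G$, and $\tau(u_g^*u_g')=e^{-\eps\psi(g)}$. Put $\widetilde\N=\mathcal R\vtens\N$ and
\[
\pi_0(a\otimes\la_g)=u_g\otimes a\otimes\la_g,\qquad
\pi_1(a\otimes\la_g)=u'_g\otimes a\otimes\la_g.
\]
These $*$-homomorphisms preserve the trace, so they extend normally to $\M$. The stated identities are immediate on elementary tensors.
\end{proof}

\subsection{A variance estimate}
The curvature hypothesis enters only through the next lemma.

\begin{lemma}\label{var}
Assume the hypothesis of Theorem \ref{onetime}, and put $\beta=\frac1{2t}\log\frac1\vt>0$. For self-adjoint $x\in\N\vtens LG$ and $\eps>0$,
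\[
V_\eps(T_tx)\le\vt\,T_tV_\eps(x),\qquad
\tau\big(x(x-T_\eps x)\big)\ge(1-e^{-\beta\eps})\|x-Ex\|_2^2.
\]
\end{lemma}
\begin{proof}
Both sides of the first inequality are continuous from $L_2$ to $L_1$, so we may assume that $x=\sum a_g\otimes\la_g$ is a finite sum. Put $x_g=e^{-(t+\eps)\psi(g)}a_g\otimes\la_g$. From $\psi(g^{-1}h)=\psi(g)+\psi(h)-2K(g,h)$ we get
\[
\vt T_tV_\eps(x)-V_\eps(T_tx)=\sum_{g,h}\big(e^{2\eps K(g,h)}-1\big)\big(\vt e^{2tK(g,h)}-1\big)x_g^*x_h.
\]
The kernel here is the product of $K(\vt e^{2tK}-1)$ and $\int_0^\eps2e^{2sK}\dd s$. It is positive semidefinite by Schur's product theorem, so the sum is positive.

The diagonal entries of $K(\vt e^{2tK}-1)$ are nonnegative. Hence $\psi(g)\ge\beta$ whenever $\psi(g)\ne0$, which gives the second inequality.
\end{proof}

\section{Entropy decay for group von Neumann algebras}
Assume the hypothesis of Theorem \ref{onetime} and write $T=T_t$. We first treat a fixed exponent $1<q<3/2$. Put $\ga=q-1$ and $p=q/\ga$, so that
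\[
0<\ga<\tfrac12,\qquad \ga(p-1)=1,\qquad\ga(p-2)=1-\ga.
\]
Let
\[
\ka=\sup\big\{\tau((T\rho)^q)-(1-\vt)\tau((E\rho)^q)\big\},
\]
where the supremum runs over \emph{all} $\N$ and all positive $\rho\in\N\vtens LG$ with $\|\rho\|_q=1$. Clearly $\vt\le\ka\le1$, and we have to show that $\ka=\vt$. By homogeneity,
\[
\F(\rho):=\ka\,\tau(\rho^q)+(1-\vt)\tau((E\rho)^q)-\tau((T\rho)^q)\ge0
\]
for every positive $\rho$ in every $\N\vtens LG$.

Call a sequence of positive elements $\rho_n\in\N_n\vtens LG$ \emph{extremal} if $\|\rho_n\|_q=1$ and $\F(\rho_n)\to0$. Such sequences exist by the definition of $\ka$. We usually suppress the index $n$, and $o(1)$ refers to $n\to\infty$ with all other parameters fixed. Define
\[
w(\rho)=T\big((T\rho)^\ga\big)-(1-\vt)(E\rho)^\ga.
\]

\begin{lemma}[First variation]\label{first}
If $\rho$ is an extremal sequence and $w=w(\rho)$, then $\|w_+-\ka\rho^\ga\|_p\to0$.
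\end{lemma}
\begin{proof}
Let $h\ge0$ be bounded with $\|h\|_q\le1$. By (F4),
\[
\frac{\mathrm d}{\mathrm ds}\F(\rho+sh)=q\,\tau\big(h\,[\ka(\rho+sh)^\ga-w(\rho+sh)]\big).
\]
By (F2) there is a function $\omega$, independent of $n$ and $h$, with $\omega(s)\to0$ as $s\to0$, such that for $0<s\le1$
\[
0\le\F(\rho+sh)\le\F(\rho)+qs\big[\tau(h(\ka\rho^\ga-w))+\omega(s)\big].
\]
Since $\tau(h\rho^\ga)\le1$, taking the supremum over $h$ gives
\[
\|w_+\|_p\le\ka+\omega(s)+\F(\rho)/(qs).
\]
As $s$ is arbitrary, $\|w_+\|_p\le\ka+o(1)$. On the other hand $\|\ka\rho^\ga\|_p=\ka$, and
\[
\|w_++\ka\rho^\ga\|_p\ge\tau(\rho w)+\ka=2\ka-\F(\rho).
\]
Clarkson's inequality gives the assertion.
\end{proof}

The next lemma is the main step.

\begin{lemma}[Second variation]\label{second}
Let $(a_n)$ and $(b_n)$ be extremal sequences such that $a_n$ and $b_n$ lie in the same algebra for each $n$. Then
\[
\tau\big((Ta)^{1-\ga}(Tb)^{2\ga}\big)\le\ka\,\tau\big(a^{1-\ga}b^{2\ga}\big)+(1-\vt)\,\tau\big((Ea)^{1-\ga}(Eb)^{2\ga}\big)+o(1).
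\]
\end{lemma}
\begin{proof}
For arbitrary positive $a,b\in\M=\N\vtens LG$, put
\[
B(a,b)=\int_0^\infty\tau\Big(\frac a{s+a}\,\frac b{s+b}\Big)s^{q-1}\dd s.
\]
Recall that
\begin{equation}\label{euler}
\int_0^\infty\frac r{s+r}\,s^{\theta-1}\dd s=\frac{\pi}{\sin\pi\theta}\,r^\theta,\qquad r\ge0,\quad 0<\theta<1.
\end{equation}
Since $b/(s+b)\le b/s$, this gives $B(a,b)\le C_\ga\tau(a^\ga b)$, and by symmetry $B(a,b)\le C_\ga\tau(ab^\ga)$. Hence
\begin{equation}\label{dom}
0\le B(a,cb)\le C_\ga\min\{c,c^\ga\}\qquad\text{if }\|a\|_q,\|b\|_q\le1,\ c>0.
\end{equation}
Next apply \eqref{euler} twice, first in the variable $s/c$ with $\theta=2\ga$ and then in the variable $s$ with $\theta=1-\ga$. We obtain
\begin{equation}\label{mellin}
\int_0^\infty B(a,cb)\,c^{-2\ga-1}\dd c=C_\ga'\,\tau(a^{1-\ga}b^{2\ga}),\qquad C'_\ga>0.
\end{equation}

We now identify $B$ as a second variation. Let $0<\delta<1$, choose unit vectors $\xi,\zeta\in\C^2$ with $\langle\xi,\zeta\rangle=\delta$, and put
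\[
Z=\xi\xi^*\otimes a+\zeta\zeta^*\otimes b\in M_2\otimes\M.
\]
Write $\tau_2=\Tr\otimes\tau$. We have $Z=YY^*$ for $Y=\xi e_1^*\otimes a^{1/2}+\zeta e_2^*\otimes b^{1/2}$, so $Z$ has the same distribution as $Y^*Y$. For $s>0$,
\[
s+Y^*Y=\begin{pmatrix}s+a&\delta a^{1/2}b^{1/2}\\ \delta b^{1/2}a^{1/2}&s+b\end{pmatrix}
=d^{1/2}\begin{pmatrix}1&\delta y\\ \delta y^*&1\end{pmatrix}d^{1/2},
\]
where $d=\operatorname{diag}(s+a,s+b)$ and $y=(\frac a{s+a})^{1/2}(\frac b{s+b})^{1/2}$ is a contraction. The Fuglede--Kadison determinant is multiplicative \cite{FK}, so
\[
\tau_2(\log(s+Z))=\tau(\log(s+a))+\tau(\log(s+b))+\tau(\log(1-\delta^2y^*y)).
\]
By scaling, there is a constant $k_q>0$ such that
\[
r^q=k_q\int_0^\infty\big(r/s-\log(1+r/s)\big)s^{q-1}\dd s,\qquad r\ge0.
\]
Since $\tau_2(Z)=\tau(a)+\tau(b)$, it follows that
\[
\tau_2(Z^q)-\tau(a^q)-\tau(b^q)=-k_q\int_0^\infty\tau(\log(1-\delta^2y^*y))\,s^{q-1}\dd s.
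\]
Now $u\le-\log(1-u)\le u/(1-\delta^2)$ for $0\le u\le\delta^2$, and $\tau(y^*y)=\tau(\frac a{s+a}\frac b{s+b})$. Therefore
\begin{equation}\label{twosided}
k_q\delta^2B(a,b)\le\tau_2(Z^q)-\tau(a^q)-\tau(b^q)\le\frac{k_q\delta^2}{1-\delta^2}B(a,b).
\end{equation}

The elements $TZ$ and $EZ$ have the same form as $Z$, with $(a,b)$ replaced by $(Ta,Tb)$ and $(Ea,Eb)$. Moreover $\F(Z)\ge0$, because $M_2\otimes\N$ is an admissible coefficient algebra. Use the upper bound in \eqref{twosided} for $Z$ and $EZ$, and the lower bound for $TZ$. This gives
\begin{equation}\label{Bineq}
B(Ta,Tb)\le\frac{\ka B(a,b)+(1-\vt)B(Ea,Eb)}{1-\delta^2}+\frac{\F(a)+\F(b)}{k_q\delta^2}.
\end{equation}

Return to the extremal sequences, and put
\[
R_n(c)=B(Ta_n,cTb_n)-\ka B(a_n,cb_n)-(1-\vt)B(Ea_n,cEb_n).
\]
Apply \eqref{Bineq} to $(a_n,cb_n)$, noting that $\F(cb_n)=c^q\F(b_n)\to0$. Letting $n\to\infty$ and then $\delta\to0$, and using \eqref{dom}, we get $\limsup_nR_n(c)\le0$ for every $c>0$. Also $R_n(c)\le C_\ga\min\{c,c^\ga\}$, which is integrable against $c^{-2\ga-1}\dd c$ because $\ga<2\ga<1$. By Fatou's lemma,
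\[
\limsup_n\int_0^\infty R_n(c)\,c^{-2\ga-1}\dd c\le0.
\]
In view of \eqref{mellin}, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onetime}]
Let $1<q<3/2$ and suppose that $\ka>\vt$. Take an extremal sequence $\rho$, fix $\eps>0$, and put
\[
\sigma=T\rho,\qquad v=\sigma^\ga,\qquad w=w(\rho),
\]
\[
I=\tau\big(\rho^{1-\ga}\Delta_\eps(w)\big),\qquad J=\tau\big(\sigma^{1-\ga}\Delta_\eps(v)\big).
\]
We have $\|v\|_p\le1$, $\|w\|_p\le2$, $\|\Delta_\eps(w)\|_{p/2}\le16$ and $\|\rho^{1-\ga}\|_{p/(p-2)}=1$. We shall compare $I$ with $J$ in two incompatible ways.

\emph{Step 1: curvature bounds $I$ from above.} Since $w-Tv$ is a fixed point, Lemma \ref{var} gives
\[
\Delta_\eps(w)=\Delta_\eps(Tv)\le\vt\,T\Delta_\eps(v)+\big((1-T_\eps)Tv\big)^2.
\]
By (F1), $T(\rho^{1-\ga})\le\sigma^{1-\ga}$. Using H\"older's inequality and (F3) for the last term, we obtain
\begin{equation}\label{up}
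I\le\vt J+(C_p\eps/t)^2.
\end{equation}

\emph{Step 2: extremality bounds $I$ from below.} Put $z=w_+/\ka$. By Lemma \ref{first} and (F2), we have $\|z\|_p\to1$ and
\[
\|z^{p-2}-\rho^{1-\ga}\|_{p/(p-2)}+\|z^{p-1}-\rho\|_q+\|z^2-\rho^{2\ga}\|_{p/2}\to0.
\]
Since $z^{p-2}w=wz^{p-2}=\ka z^{p-1}$ and $w^2\ge\ka^2z^2$,
\begin{align}
I&=\tau\big(z^{p-2}\Delta_\eps(w)\big)+o(1)\notag\\
&=\ka^2\tau(z^p)-2\ka\,\tau(z^{p-1}T_\eps w)+\tau\big(z^{p-2}T_\eps(w^2)\big)+o(1)\notag\\
&\ge\ka\Big[\ka-2\tau(\rho\,T_\eps w)+\ka\,\tau\big(\rho^{1-\ga}T_\eps(\rho^{2\ga})\big)\Big]+o(1).\label{bracket}
\end{align}
Put $m=(1-\vt)\tau((E\rho)^q)$. The three terms in the bracket satisfy
\begin{align*}
\ka&\ge\tau(\sigma^q)-m,\\
\tau(\rho\,T_\eps w)&=\tau(\sigma\,T_\eps v)-m,\\
\ka\,\tau\big(\rho^{1-\ga}T_\eps(\rho^{2\ga})\big)&\ge\tau\big(\sigma^{1-\ga}T_\eps(v^2)\big)-m+o(1).
\end{align*}
The first line is $\F(\rho)\ge0$. The second follows from the definition of $w$, as $T$ is symmetric and commutes with $T_\eps$. For the third, take $\pi_0,\pi_1$ from Lemma \ref{dil}. They preserve the trace and commute with $T$ and $E$, so $a=\pi_0(\rho)$ and $b=\pi_1(\rho)$ are both extremal sequences. The third line is Lemma \ref{second} for this pair.

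Substituting in \eqref{bracket}, the terms $m$ cancel. What remains in the bracket is
\[
\tau(\sigma^q)-2\tau(\sigma\,T_\eps v)+\tau\big(\sigma^{1-\ga}T_\eps(v^2)\big)=J.
\]
Thus
\begin{equation}\label{low}
I\ge\ka J+o(1).
\end{equation}

\emph{Step 3: $J$ is at least of order $\eps$.} For $0\le u\le1$ we have $1-u^{2/p}\ge\frac2p(1-u)$. Taking $u=(s/r)^{q/2}$ gives
\[
r^{1-\ga}(r^\ga-s^\ga)^2\ge\frac4{p^2}(r^{q/2}-s^{q/2})^2,\qquad r\ge s\ge0.
\]
Put $y=\sigma^{q/2}$ and $\mu=\mu_{\sigma,\eps}$. By \eqref{mu2}, the symmetry of $\mu$ and Lemma \ref{var},
\begin{align*}
J\ge\frac2{p^2}\int(r^{q/2}-s^{q/2})^2\dd\mu&=\frac4{p^2}\tau\big(y(y-T_\eps y)\big)\\
&\ge\frac4{p^2}(1-e^{-\beta\eps})\|y-Ey\|_2^2.
\end{align*}
By (F1), $0\le Ey\le(E\rho)^{q/2}$. Therefore
\[
\|y-Ey\|_2^2\ge\tau(\sigma^q)-\tau((E\rho)^q)=\ka-\vt\,\tau((E\rho)^q)-\F(\rho)\ge\ka-\vt+o(1).
\]

Combine this with \eqref{up} and \eqref{low}, and let $n\to\infty$. We find
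\[
\frac4{p^2}(\ka-\vt)^2(1-e^{-\beta\eps})\le(C_p\eps/t)^2
\]
for every $\eps>0$, which is false for small $\eps$. Hence $\ka=\vt$. Since $ET=E$, the inequality $\F\ge0$ now reads $D_q(T\rho)\le\vt D_q(\rho)$.

\emph{Step 4: the other exponents.} Letting $q\to1$ gives the case $q=1$. For $1<q<2$ we superpose shifted entropies, as in \cite{GJXZ}. By scaling, $r^q$ is a positive multiple of
\[
\int_0^\infty\big[(r+s)\log(1+r/s)-r\big]s^{q-2}\dd s.
\]
The bracket differs from $(r+s)\log(r+s)$ by an affine function of $r$. Hence $D_q(\rho)=k_q'\int_0^\infty D_1(\rho+s)s^{q-2}\dd s$ with $k_q'>0$. As $T(\rho+s)=T\rho+s$, the case $q=1$ implies the case $1<q<2$. The case $q=2$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $t>0$, the kernel
\[
K\big(e^{-2\al t}e^{2tK}-1\big)=(K^2-\al K)\int_0^t2e^{-2\al s}e^{2sK}\dd s
\]
is positive semidefinite by Schur's product theorem. So Theorem \ref{onetime} applies with $\vt=e^{-2\al t}$ and gives \eqref{decay}. Differentiating at $t=0$ gives \eqref{mlsi}. Optimality is shown in Example \ref{sharp}.
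\end{proof}

\begin{rem}
The group entered the proof of Theorem \ref{onetime} only through Lemmas \ref{dil} and \ref{var}. Consider a symmetric random walk on a finite group whose jump rates are invariant under conjugation, and suppose it satisfies \eqref{GE}. Lemma \ref{dil} holds with $\pi_0f(s,x)=f(x)$ and $\pi_1f(s,x)=f(sx)$, where $s$ is distributed as the walk at time $\eps$. The first inequality of Lemma \ref{var}, with $\vt=e^{-2\al t}$, follows from $V_\eps(f)=2\int_0^\eps T_s\Ga(T_{\eps-s}f)\dd s$. It passes to operator-valued $f$, because at each point it is the positivity of a scalar quadratic form. The second holds for some $\beta>0$ since the group is finite. So \eqref{decay} holds for these walks too.
\end{rem}

\section{Entropy, curvature and $L_p$ Poincar\'e inequalities}
In this section $2\le p<\infty$, $q=p/(p-1)$ and $\ga=q-1$. It suffices to prove the Poincar\'e inequalities for self-adjoint elements of $M_2\otimes\M$. Indeed, if $x=\left(\begin{smallmatrix}0&f\\ f^*&0\end{smallmatrix}\right)$, then for the normalized trace
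\begin{equation}\label{dilate}
\|x-Ex\|_p=\|f-Ef\|_p,\qquad\Ga(x)=\operatorname{diag}(\Ga(f^*),\Ga(f)).
\end{equation}
The chain rule is replaced by an elementary inequality.

\begin{lemma}\label{mean}
Let $\varphi(r)=r|r|^{p-2}$. For real numbers $r>s$,
\[
\varphi(r)-\varphi(s)\le c_p\,\frac{|r|^{p-2}+|s|^{p-2}}2\,(r-s).
\]
\end{lemma}
\begin{proof}
For $p\ge3$ the function $\varphi'$ is convex, so its mean over $[s,r]$ is at most the average of its endpoint values. For $2\le p\le3$ the right side minus the left side equals $r|s|^{p-2}-s|r|^{p-2}$. This is clearly nonnegative if $r\ge0\ge s$. If $r>s>0$ it equals $(rs)^{p-2}(r^{3-p}-s^{3-p})\ge0$, and the remaining case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $x$ be as in \eqref{dilate} and put $x_t=T_tx-Ex$. By \eqref{mu}, Lemma \ref{mean} and \eqref{mu2},
\begin{align*}
\tau\big(\varphi(x_t)(x_t-T_\eps x_t)\big)&=\frac12\int(\varphi(r)-\varphi(s))(r-s)\dd\mu_{x_t,\eps}\\
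&\le\frac{c_p}2\,\tau\big(|x_t|^{p-2}\Delta_\eps(x_t)\big).
\end{align*}
Divide by $\eps$ and let $\eps\to0$. Using (F4), H\"older's inequality and \eqref{GE} for $f$ and $f^*$, we get
\[
-\frac{\mathrm d}{\mathrm dt}\|x_t\|_p^p\le p\,c_p\,\tau\big(|x_t|^{p-2}\Ga(x_t)\big)\le p\,c_p\,e^{-2\al t}\|x_t\|_p^{p-2}\|\Ga(x)\|_{p/2}.
\]
Thus $-\frac{\mathrm d}{\mathrm dt}\|x_t\|_p^2\le2c_pe^{-2\al t}\|\Ga(x)\|_{p/2}$ as long as $x_t\neq0$. The path $x_t$ is bounded in $\M$ and tends to $0$ in $L_2$, hence also in $L_p$. Integrating gives $\|x-Ex\|_p^2\le(c_p/\al)\|\Ga(x)\|_{p/2}$.
\end{proof}

The two corollaries follow by integration along the semigroup. The method is that of \cite[Section 3]{GJXZ}. We give the proof because the sharp constant in Corollary \ref{tran} requires Lemma \ref{mean}.

\begin{prop}\label{flow}
Let $x,\rho\in\N\vtens LG$, where $x=x^*$, $x,x^2\in\Dom(A)$, and $\rho$ is positive and invertible. Put $\Phi(s)=D_q(T_s\rho)$. Then
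\[
|\tau((x-Ex)\rho)|\le\|\Ga(x)^{1/2}\|_p\,\|\rho\|_q^{1-q/2}\int_0^\infty\sqrt{-\Phi'(s)}\dd s.
\]
\end{prop}
\begin{proof}
Fix $s>0$ and put $\sigma=T_s\rho\in\Dom(A)$. With $\pi_0,\pi_1$ as in Lemma \ref{dil}, let $y=\pi_0x-\pi_1x$. On $L_2$, let $L$ be left multiplication by $\pi_0\sigma$ and $R$ right multiplication by $\pi_1\sigma$. These are commuting positive invertible operators. Put $M=\frac12(L^{1-\ga}+R^{1-\ga})$. Lemma \ref{mean}, applied on the joint spectrum of $L^\ga$ and $R^\ga$, gives
\[
M^{-1}(L-R)^2\le p\,(L-R)(L^\ga-R^\ga).
\]
By the Cauchy--Schwarz inequality,
\[
|\langle y,(L-R)1\rangle|^2\le p\,\langle y,My\rangle\,\langle1,(L-R)(L^\ga-R^\ga)1\rangle.
\]
By Lemma \ref{dil}, these three inner products are, in order,
\[
2\tau\big((x-T_\eps x)\sigma\big),\qquad\tau\big(\sigma^{1-\ga}\Delta_\eps(x)\big),\qquad2\tau\big(\sigma^\ga(\sigma-T_\eps\sigma)\big).
\]
Divide by $4\eps^2$ and let $\eps\to0$. Since $-\Phi'(s)=p\,\tau(\sigma^\ga A\sigma)$, we obtain
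\[
|\tau(A(x)\sigma)|^2\le-\Phi'(s)\,\tau\big(\sigma^{1-\ga}\Ga(x)\big)\le-\Phi'(s)\,\|\rho\|_q^{2-q}\|\Ga(x)\|_{p/2}.
\]
Finally, $\tau((x-Ex)\rho)=\int_0^\infty\tau(A(x)T_s\rho)\dd s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{subg}]
Let $x$ be as in \eqref{dilate}, and let $\rho$ be positive and invertible with $\|\rho\|_q\le1$. Then $\Phi(0)\le p$, and Theorem \ref{onetime} gives $\Phi(kt)\le\vt^kp$. By Cauchy--Schwarz on each interval $[kt,(k+1)t]$,
\[
\int_0^\infty\sqrt{-\Phi'(s)}\dd s\le\sum_{k\ge0}\sqrt{t\,\Phi(kt)}\le\frac{\sqrt{pt}}{1-\sqrt\vt}.
\]
Taking the supremum over $\rho$ in Proposition \ref{flow} bounds the $L_p$ norms of the positive and negative parts of $x-Ex$. Combining the two costs a factor $2^{1/p}\le\sqrt2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tran}]
By continuity we may assume that $\rho$ is invertible. Theorem \ref{main} gives $-\Phi'\ge2\al\Phi$, so $\sqrt{-\Phi'}\le-\Phi'/\sqrt{2\al\Phi}$ wherever $\Phi>0$. Hence
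\[
\int_0^\infty\sqrt{-\Phi'(s)}\dd s\le\sqrt{2D_q(\rho)/\al}.
\]
Insert this in Proposition \ref{flow} and let $p\to\infty$.
\end{proof}

\section{Examples and illustrations}
\begin{exam}[The constants are optimal]\label{sharp}
Suppose that the $\Ga_2$-criterion holds with constant $\al$ and that $\psi(g)=\al$ for some $g$. For $\rho=1+s(\la_g+\la_g^*)$, Taylor expansion gives $D_q(T_t\rho)/D_q(\rho)\to e^{-2\al t}$ as $s\to0$. By \cite[Section 5]{JZ2}, this applies with $\al=1$ to the word lengths on free groups, on $\Z^r$ and on $\Z_2^r$. On $\Z_2$, the choice $x=\la_1$ and $\rho=1+sx$ with $s\to0$ shows that Corollary \ref{tran} is sharp.

The rate $2\al$ can be exact even when $\al$ is smaller than the spectral gap. Take $G=\Z$ and $\psi(g)=1$ for $g\ne0$. Then $K^2-\frac12K$ is diagonal and nonnegative, so the criterion holds with $\al=\frac12$. Here $T_t\rho=e^{-t}\rho+(1-e^{-t})\tau(\rho)$ on $L_\infty(\mathbb T)$. For normalized indicators of shrinking arcs, $D_1(T_t\rho)/D_1(\rho)\to e^{-t}$.
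\end{exam}

\begin{exam}[Beyond the $\Ga_2$-criterion]\label{circle}
Let $G=\Z$ and $\psi(n)=n^2$, so that $T_t$ is the heat semigroup on the circle. Then $\Ga(f)=|f'|^2$ and $\Ga_2(f)=|f''|^2$, and the criterion fails for every $\al>0$. Let $h_t$ be the heat kernel with respect to normalized Haar measure, and put $c=(\int h_t^{-1})^{-1}\in(0,1)$. Since $\int f'=0$,
\[
\Big|\int f'h_t\Big|^2=\Big|\int f'(h_t-c)\Big|^2\le\int\frac{(h_t-c)^2}{h_t}\int|f'|^2h_t=(1-c)\int|f'|^2h_t.
\]
Written in terms of the Fourier coefficients of $f$, this says that $K(\vt e^{2tK}-1)$ is positive semidefinite for $\vt=1-c$. So Theorem \ref{onetime} applies at every $t>0$.
\end{exam}

\begin{exam}[Subgaussian behavior does not control entropy]\label{strict}
Let $k\ge2$, $n=k^2$, $d=4^{k+1}n$ and $G=\Z_2^n$, and identify $LG$ with the functions on $\Z_2^n$. Choose $s_1,\dots,s_d\in\Z_2^n$ such that
\[
\Big|\frac1d\sum_{i=1}^d(-1)^{g\cdot s_i}\Big|\le2^{-k}\qquad\text{for all }g\ne0.
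\]
By Hoeffding's inequality, a random choice fails with probability at most $2^{n+1}e^{-2n}<1$. Put $Pf(x)=\frac1d\sum_if(x+s_i)$. Then $A=1-P$ corresponds to the cn-length function $\psi(g)=1-\frac1d\sum_i(-1)^{g\cdot s_i}$, and $|f-Pf|^2\le2\Ga(f)$.

Interpolation between $L_2$ and $L_\infty$, together with $\|f\|_\infty\le2^{n/2}\|f\|_2$, gives
\[
\|P^m-E\|_{p\to p}\le\min\{2^{1-2km/p},\,2^{n/2-km}\},\qquad p\ge2.
\]
Take $m=\lceil\sqrt p\,\rceil$. The first bound is at most $\frac12$ if $p\le k^2$, and the second is at most $\frac12$ if $p>k^2$. Therefore
\[
\|f-Ef\|_p\le2\|f-P^mf\|_p\le2m\|f-Pf\|_p\le6\sqrt p\,\|\Ga(f)^{1/2}\|_p,
\]
uniformly in $k$.

Now let $\rho=2^n1_{\{0\}}$, so that $D_1(\rho)=k^2\log2$. The difference $D_1(\rho)-D_1(T_t\rho)$ is the Shannon entropy of the walk at time $t$. The position of the walk is determined by a Poisson number of steps, each chosen among $d$ possibilities. So this entropy is at most $C(t)+t\log d$, which is $O(k)$ for fixed $t$. Hence $D_1(T_t\rho)/D_1(\rho)\to1$ as $k\to\infty$, for every $t$. No rate of entropy decay can therefore be deduced from \eqref{JZ}, even for finite abelian groups.
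\end{exam}

\end{document}
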